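\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\vdim}{\operatorname{vdim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\GP}{\mathbb{G}\mathsf{P}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{assu}{Assumption}

\begin{document}
\title{Diagonalizing the Frobenius with Koszul complexes}
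\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35, 13D22, 13H15}
\keywords{Frobenius, Koszul complex, Grothendieck space, vanishing dimension, Dutta multiplicity}

\begin{abstract}
Halvorsen showed that the Frobenius functor acts diagonalizably on Grothendieck spaces of perfect complexes, with eigenvalues controlled by the vanishing dimension. We give a short proof by comparison with Koszul complexes, on which the Frobenius just raises the defining elements to their $p$th powers. The proof uses neither Cohen's structure theorem nor the formula for the degree of the Frobenius, and it applies to every $F$-finite Noetherian local ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian local ring, $X$ a bounded complex of finitely generated free modules, and $M$ a finitely generated module. If the supports of $X$ and $M$ meet only at the maximal ideal, Serre's \emph{intersection multiplicity}~\cite{Se} is the integer
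\[
\chi(X,M)=\sum_i(-1)^i\ell(\HH_i(X\otimes_RM)).
\]
An example of Dutta, Hochster and McLaughlin~\cite{DHM} shows that it can be non-zero even when $\dim M<\codim X$. In characteristic $p$, vanishing is restored by the \emph{Dutta multiplicity}~\cite{Du}, which is defined for $\dim M\leq\codim X$ in terms of the Frobenius functor $F_R$:
\[
\chi_\infty(X,M)=\lim_{e\to\infty}p^{-e\codim X}\chi(F_R^e(X),M).
\]

Halvorsen~\cite[Theorem~12]{Ha} related the two multiplicities by a diagonalization theorem. If vanishing fails for $X$ by at most $u$ dimensions, then the class of $X$ in a Grothendieck space is a sum of eigenvectors for the normalized Frobenius, with eigenvalues among $1,p^{-1},\dots,p^{-u}$. The first component computes $\chi_\infty$. This paper gives a simpler proof of the full statement, which appears below as Theorem~\ref{main}.

The idea is as follows. Suppose that $\chi(X,-)$ vanishes in dimensions below $m$, and let $\xx$ be a system of parameters for an $m$-dimensional domain $R/\qq$ on which $\chi(X,-)$ is defined. On modules supported in $V(\qq)$, the complex $X$ then has the same intersection multiplicities as a rational multiple of the Koszul complex $K(\xx)$. The Frobenius sends $K(x_1,\dots,x_m)$ to $K(x_1^p,\dots,x_m^p)$, and each parameter contributes a factor $p$. Thus $F_R-p^m$ improves vanishing by one dimension. This is Proposition~\ref{step}, and the theorem follows by applying it $u+1$ times.

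There are several related earlier arguments. Seibert~\cite{Sei} showed that Euler characteristics of Frobenius iterates are polynomials in $p^e$, and Kurano~\cite{Ku} diagonalized the Frobenius on the rational Grothendieck group of modules using the singular Riemann--Roch theorem. The shortest earlier route to Theorem~\ref{main} that we know is to adapt the proof of Kurano's result given by Piepmeyer and Walker~\cite[Lemma~4]{PW}, which uses the localization sequence and induction on dimension. The proofs in \cite{Ha,Ku,PW} all depend on the \emph{degree formula}: a complete local domain of dimension $m$ with perfect residue field has rank $p^m$ over its subring of $p$th powers. That formula is usually proved by making the domain finite over a power series ring, through Cohen's structure theorem, and comparing degrees of field extensions; see \cite{Ho} and \cite[Section~7.3]{Ro}.

The proof below needs neither the degree formula nor the localization sequence. Their place is taken by a classical, characteristic-free property of Koszul complexes, which we prove by a short induction. Compared with~\cite{Ha}, it also dispenses with the preliminary criterion for vanishing and with the passage to larger supports. The filtration by dimension and the final interpolation are not new; both occur in~\cite{PW}. Reading off eigenvalues from Koszul complexes is an idea of Gillet and Soul\'e~\cite{GS}, who used it for Adams operations after localizing a regular scheme. Our observation is that it works over a singular ring if one restricts to closed subsets and retains only intersection multiplicities.

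\section{Notation}

The ring $R$ is commutative, Noetherian and local, with maximal ideal $\mm$ and residue field $k$. A \emph{perfect complex} is a bounded complex of finitely generated free modules. The support and dimension of a complex are those of its homology, and $\dim0=-\infty$. The letters $\XX$ and $\YY$ stand for non-empty, specialization-closed subsets of $\spec R$, and $\codim\XX=\dim R-\dim\XX$.

For a sequence $\xx=x_1,\dots,x_m$ in $\mm$, we write $\xx^n=x_1^n,\dots,x_m^n$. The Koszul complex $K(\xx)$ is the tensor product of the complexes $R\xrightarrow{x_i}R$, placed in degrees $1$ and $0$. Its support is $V(\xx)$. For $m=0$ it is $R$.

\section{Grothendieck spaces and Koszul complexes}

Let $\PP(\XX)$ consist of the perfect complexes supported in $\XX$. Let $\CC(\XX)$ consist of the complexes supported in $\XX$ whose total homology is finitely generated. If $X$ is perfect, $Y\in\CC(\YY)$ and $\supp X\cap\YY\subseteq\{\mm\}$, we set
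\[
\chi(X,Y)=\sum_i(-1)^i\ell(\HH_i(X\otimes_RY)).
\]
The functor $X\otimes_R-$ is exact and preserves quasi-isomorphisms. By truncating a complex $Y$, or by filtering a module $M$ with factors $R/\pp_j$ for primes $\pp_j$, we therefore get
\begin{equation}\label{devissage}
\chi(X,Y)=\sum_i(-1)^i\chi(X,\HH_i(Y)),\qquad
\chi(X,M)=\sum_j\chi(X,R/\pp_j).
\end{equation}
In particular, a linear combination of functions $\chi(X,-)$ vanishes at $Y$ as soon as it vanishes at $R/\pp$ for every $\pp\in\supp Y$.

\begin{defi}
Let $t=\codim\XX$, and let $\XX^c$ be the specialization-closed set
\[
\XX^c=\{\qq\in\spec R\mid \XX\cap V(\qq)=\{\mm\}\text{ and }\dim R/\qq\leq t\}.
\]
The \emph{Grothendieck space} $\GP(\XX)$ is the $\QQ$-vector space spanned by the functions
\[
[X]=\chi(X,-)\colon\CC(\XX^c)\to\QQ,\qquad X\in\PP(\XX),
\]
with the topology of pointwise convergence. The value of $\alpha\in\GP(\XX)$ at $Y$ is written $\chi(\alpha,Y)$. The \emph{vanishing dimension} $\vdim\alpha$ is the infimum of the integers $u$ such that $\chi(\alpha,Y)=0$ for all $Y\in\CC(\XX^c)$ with $\dim Y<t-u$.
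\end{defi}

These are the notions of~\cite{Ha}, expressed in terms of functions. There, $\GP(\XX)$ is obtained from $K_0(\PP(\XX))\otimes\QQ$ by identifying complexes that define the same function. This gives the same space, because every element of $K_0(\PP(\XX))\otimes\QQ$ is a rational multiple of a difference of two classes of complexes. The vanishing dimension is tested there on rational multiples of classes of complexes $Y$, which gives the same condition.

For each integer $m$, consider the subspace
\[
W_m=\{\alpha\in\GP(\XX)\mid \chi(\alpha,R/\qq)=0\text{ for all }\qq\in\XX^c\text{ with }\dim R/\qq<m\}.
\]
By \eqref{devissage} and the definition of $\XX^c$,
\begin{equation}\label{ends}
W_{t+1}=0,\qquad\text{and}\qquad \vdim\alpha\leq u\iff\alpha\in W_{t-u}.
\end{equation}

The next proposition belongs to the multiplicity theory of Auslander and Buchsbaum~\cite{AB} and Serre~\cite{Se}. We prove it directly.

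\begin{prop}\label{koszul}
Let $\xx=x_1,\dots,x_m$ be a sequence in $\mm$, and let $M$ be a finitely generated module with $\ell(M/\xx M)<\infty$, so that $\dim M\leq m$.
\begin{enumerate}
\item[(a)] $\chi(K(\xx),M)$ is zero if $\dim M<m$ and positive if $\dim M=m$.
\item[(b)] $\chi(K(\xx^n),M)=n^m\chi(K(\xx),M)$ for all $n\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $m$. For $m=0$ the multiplicity is $\ell(M)$, and both claims hold. Let $m>0$ and put $\yy=x_2,\dots,x_m$. By \eqref{devissage} we may assume that $M=R/\pp$ with $\pp$ prime.

If $x_1\in\pp$, then $K(x_1^n)\otimes_RM$ is the direct sum of $M$ and its shift, so $\chi(K(\xx^n),M)=0$ for all $n\geq1$. Also $\dim M<m$, since $M/\yy M$ has finite length.

If $x_1\notin\pp$, then $K(x_1^n)\otimes_RM$ is quasi-isomorphic to $M/x_1^nM$, which has a filtration with $n$ factors isomorphic to $M/x_1M$. Hence
\[
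\chi(K(\xx^n),M)=n\,\chi(K(\yy^n),M/x_1M)\qquad\text{for all }n\geq1.
\]
Since $\dim M/x_1M=\dim M-1$, both claims follow by induction.
\end{proof}

\section{Frobenius and its eigenvalues}

\begin{assu}
From now on, $R$ is complete, its characteristic is a prime $p$, and $k$ is perfect.
\end{assu}

The Frobenius functor $F_R$ is base change along the map $f\colon R\to R$, $r\mapsto r^p$. It acts on a perfect complex $X$ by raising the matrix entries of the differentials to their $p$th powers. In particular,
\[
F_R(K(\xx))=K(\xx^p).
\]
If $X_\pp$ is exact, then it is contractible, and so is its base change $F_R(X)_\pp$. Thus $\supp F_R(X)\subseteq\supp X$.

To let $F_R$ act on $\GP(\XX)$ at all, one needs the following standard fact; compare \cite[Section~4]{Ha}. It is the only further property of the Frobenius that we use.

\begin{prop}\label{relations}
Let $X^1,\dots,X^s$ be perfect complexes whose supports meet $\YY$ at most in $\mm$, and let $r_1,\dots,r_s\in\QQ$. If $\sum_jr_j\chi(X^j,-)$ vanishes on $\CC(\YY)$, then so does $\sum_jr_j\chi(F_R(X^j),-)$.
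\end{prop}

\begin{proof}
Write ${}^f\!M$ for a module $M$ with scalars restricted along $f$. This operation is exact, and it preserves finite lengths because $k$ is perfect. It also preserves finite generation. Indeed, ${}^f\!R$ is $\mm$-adically separated, and its reduction modulo $\mm$ is the finite length module ${}^f(R/f(\mm)R)$. Over a complete local ring, a separated module that is finitely generated modulo $\mm$ is finitely generated \cite[Theorem~8.4]{Ma}.

Let $M$ be a module in $\CC(\YY)$. The annihilator of $M$ kills ${}^f\!M$, so ${}^f\!M\in\CC(\YY)$. Comparing matrices shows that ${}^f(F_R(X^j)\otimes_RM)\cong X^j\otimes_R{}^f\!M$. Therefore
\[
\sum_jr_j\chi(F_R(X^j),M)=\sum_jr_j\chi(X^j,{}^f\!M)=0,
\]
and \eqref{devissage} extends the conclusion to complexes.
\end{proof}

\begin{defi}
Let $F_\XX$ be the linear operator on $\GP(\XX)$ with $F_\XX[X]=[F_R(X)]$. It is well defined by Proposition~\ref{relations} with $\YY=\XX^c$. Put $\Phi_\XX=p^{-\codim\XX}F_\XX$.
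\end{defi}

\begin{prop}\label{step}
For every integer $m$, the operator $F_\XX-p^m\id$ maps $W_m$ into $W_{m+1}$.
\end{prop}

\begin{proof}
Let $\alpha\in W_m$, and let $D=R/\qq$ with $\qq\in\XX^c$ and $\dim D\leq m$. We must show that $\chi(F_\XX(\alpha),D)=p^m\chi(\alpha,D)$. (For $m<0$ there is no such $\qq$.) Choose $\xx=x_1,\dots,x_m$ in $\mm$ with $\ell(D/\xx D)<\infty$, and choose $c\in\QQ$ with
\[
\chi(\alpha,D)=c\,\chi(K(\xx),D).
\]
This is possible by Proposition~\ref{koszul}(a) if $\dim D=m$, and otherwise $c=0$ will do.

For a prime $\pp\supsetneq\qq$ we have $\dim R/\pp<m$, so both $\chi(\alpha,R/\pp)$ and $\chi(K(\xx),R/\pp)$ are zero. By \eqref{devissage}, the relation $\chi(\alpha,-)=c\,\chi(K(\xx),-)$ therefore holds on all of $\CC(V(\qq))$. Proposition~\ref{relations} lets us apply the Frobenius to this relation, and Proposition~\ref{koszul}(b) then gives
\[
\chi(F_\XX(\alpha),D)=c\,\chi(K(\xx^p),D)=p^mc\,\chi(K(\xx),D)=p^m\chi(\alpha,D).\qedhere
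\]
\end{proof}

\begin{theo}[Halvorsen]\label{main}
Let $\alpha\in\GP(\XX)$, and let $u\geq0$ be an integer with $\vdim\alpha\leq u$. Then
\begin{equation}\label{annihilation}
(p^u\Phi_\XX-\id)\circ\cdots\circ(p\Phi_\XX-\id)\circ(\Phi_\XX-\id)(\alpha)=0.
\end{equation}
Moreover, $\alpha=\alpha^{(0)}+\cdots+\alpha^{(u)}$ for elements $\alpha^{(i)}\in\GP(\XX)$ with $\Phi_\XX(\alpha^{(i)})=p^{-i}\alpha^{(i)}$. These elements are determined recursively by
\begin{equation}\label{limits}
\alpha^{(i)}=\lim_{e\to\infty}p^{ie}\Phi_\XX^e\Big(\alpha-\sum_{j<i}\alpha^{(j)}\Big),\qquad 0\leq i\leq u,
\end{equation}
and explicitly by
\begin{equation}\label{vandermonde}
\begin{pmatrix}\alpha^{(0)}\\ \alpha^{(1)}\\ \vdots\\ \alpha^{(u)}\end{pmatrix}
=
\begin{pmatrix}
1&1&\cdots&1\\
1&p^{-1}&\cdots&p^{-u}\\
\vdots&\vdots&\ddots&\vdots\\
1&p^{-u}&\cdots&p^{-u^2}
\end{pmatrix}^{\!-1}
\begin{pmatrix}\alpha\\ \Phi_\XX(\alpha)\\ \vdots\\ \Phi_\XX^u(\alpha)\end{pmatrix}.
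\end{equation}
\end{theo}

\begin{proof}
Let $t=\codim\XX$. By Proposition~\ref{step}, the operator
\[
p^i\Phi_\XX-\id=p^{i-t}(F_\XX-p^{t-i}\id)
\]
maps $W_{t-i}$ into $W_{t-i+1}$. By \eqref{ends} we have $\alpha\in W_{t-u}$, so applying these commuting operators in the order $i=u,\dots,0$ carries $\alpha$ into $W_{t+1}=0$. This proves \eqref{annihilation}.

For $0\leq i\leq u$, define
\[
L_i(z)=\prod_{\substack{0\leq j\leq u\\ j\neq i}}\frac{p^jz-1}{p^{j-i}-1}
\qquad\text{and}\qquad
\alpha^{(i)}=L_i(\Phi_\XX)(\alpha).
\]
The $L_i$ are the Lagrange polynomials for the nodes $1,p^{-1},\dots,p^{-u}$. They sum to $1$, so the $\alpha^{(i)}$ sum to $\alpha$. Equation \eqref{annihilation} gives $(p^i\Phi_\XX-\id)(\alpha^{(i)})=0$. Consequently,
\[
p^{ie}\Phi_\XX^e\Big(\alpha-\sum_{j<i}\alpha^{(j)}\Big)=\sum_{j=i}^up^{(i-j)e}\alpha^{(j)}.
\]
Letting $e\to\infty$ yields \eqref{limits}. Taking $i=0$ and $e=0,\dots,u$ yields a linear system whose matrix is the Vandermonde matrix of the distinct numbers $1,p^{-1},\dots,p^{-u}$, and inverting it yields \eqref{vandermonde}.
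\end{proof}

\begin{rema}
Conversely, \eqref{annihilation} implies $\vdim\alpha\leq u$. To see this for $\alpha\neq0$, take the largest $m$ with $\alpha\in W_m$. By Proposition~\ref{step}, $\Phi_\XX$ acts on $W_m/W_{m+1}$ as the scalar $p^{m-t}$, so \eqref{annihilation} forces $m\geq t-u$. For $u=0$ we recover the criterion \cite[Proposition~11]{Ha} from which the original proof starts: $\vdim\alpha\leq0$ if and only if $\Phi_\XX(\alpha)=\alpha$.
\end{rema}

\begin{rema}
Let $X$ be a perfect complex with support $\XX$, let $Y\in\CC(\XX^c)$, and let $u\geq\max(0,\vdim[X])$. By \eqref{limits}, the Dutta multiplicity is the value of $[X]^{(0)}$ at $Y$. It is therefore the rational number
\[
\chi_\infty(X,Y)=\chi\bigg(\prod_{j=1}^u\frac{p^j\Phi_\XX-\id}{p^j-1}\,[X],\;Y\bigg).
\]
This is the formula of \cite[Remark~14]{Ha} in factored form.
\end{rema}

\begin{rema}
Completeness of $R$ and perfectness of $k$ were used only in Proposition~\ref{relations}. Suppose instead that $R$ is $F$-finite, that is, that ${}^f\!R$ is finitely generated. Then restriction along $f$ multiplies lengths by the finite number $[k:k^p]$, so the two sums compared in the proof of that proposition differ by this non-zero factor. The proposition remains true, and so does Theorem~\ref{main}, with the same eigenvalues and the same proof.
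\end{rema}

\end{document}
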